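# Depth-Optimum Circuits for Adders and And-Or Paths in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The carry bits of a binary adder are And-Or paths, that is, functions $t_0\lor(t_1\land(t_2\lor\cdots t_{m-1}))$. The fastest known algorithm for finding a depth-optimum circuit for such a path over $\{\mathrm{And2},\mathrm{Or2}\}$, due to Brenner, Hermann and Silvanus, takes time $O(2.02^m)$. We give an exact algorithm with running time $2^{O(m(\log\log m)^3/\log m)}=2^{o(m)}$.

The algorithm rests on a structure theorem that also determines the optimum depth. The longest And-Or path of depth $d$ has $2^{d+2}/(d-\Theta(\log^2 d))$ inputs, so the optimum depth is $\lceil \log m+\log\log m-2-o(1)\rceil$. The additive constant was previously only known to lie between $-5.02$ and $0.65$. It follows that a simple recursion with running time $O(m\log^2 m)$ is optimum for almost all $m$. For generalized And-Or paths with arrival times, we reduce the running time from $O(3^m)$ to $O(m^32^m)$. Whether polynomial time suffices for every $m$ remains open.

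## 1 Introduction

We study circuits of minimum depth for binary addition, built from And and Or gates with two inputs each. Given generate signals $g_i$ and propagate signals $p_i$, an $n$-bit adder circuit computes the carry bits $c_{i+1}=g_i\lor(p_i\land c_i)$, where $c_0=0$. Unfolding this recursion shows that $c_n$ is an *And-Or path*

$$t_0\lor(t_1\land(t_2\lor\cdots t_{m-1}))$$

on $m=2n-1$ inputs, and that the other carry bits are shorter paths.

Let $D(m)$ be the optimum depth of the And-Or path on $m$ inputs, and let $M_d:=\max\{m: D(m)\le d\}$. The optimum depth of an $n$-bit adder is then $D(2n-1)$. Throughout, $\log$ denotes the binary logarithm.

### 1.1 Previous Work

Commentz-Walter [6] proved $D(m)\ge\log m+\log\log m-O(1)$, and Grinchuk [7] matched this up to an additive constant. Hitzschke obtained the constant $-5.02$ in the lower bound for large $m$ (see [4]). The best constant in the upper bound is $0.65$. It is due to Brenner and Silvanus [5], whose circuits also have linear size.

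The polynomial-time methods of Grinchuk [8] and of Brenner and Hermann [3] are optimum on the instances where they have been compared with exact values [4]. No proof of their optimality is known.

All known exact algorithms take exponential time. Hegerfeld's algorithm, which enumerates protocols for the Karchmer–Wigderson game [10], needs time $O(2.45^m)$ (see [4]). Brenner, Hermann and Silvanus [4] showed that optimum circuits can be assembled from circuits for certain sub-paths. This gives running times $O(2.02^m)$ for the depth of And-Or paths, $O(2.45^m)$ for their delay under given arrival times, and $O(3^m)$ for the delay of generalized paths. They also determined the optimum depths of $2^k$-bit adders for $k\le13$.

### 1.2 Our Contributions

Our main result is the first subexponential exact algorithm: a depth-optimum And-Or path circuit can be computed in time

$$2^{O(m(\log\log m)^3/\log m)}.$$

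The idea is that a given depth $d$ is hard to decide only when $m$ is very close to $M_d$. In that situation, we prove that all sub-paths used by a circuit of depth $d$ alternate almost everywhere. There are only subexponentially many such sub-paths.

To carry this out, we determine $M_d$ up to the order of its second term:

$$\frac{2^{d+2}}{M_d}=d-\Theta(\log^2 d).$$

This yields the exact value of $D(m)$ for almost all $m$, and the exact depth of $2^k$-bit adders for almost all $k$. It also shows that a recursion of Grinchuk's type is optimum for almost all $m$, and within one of the optimum for all large $m$. These results are asymptotic, and we do not optimize constants.

For generalized paths, we give an exact algorithm with running time $O(m^32^m)$. We also show that the conjecture of [4] on non-overlapping partitions fails for generalized paths.

Section 2 fixes the notation, and Section 3 proves the structure theorem. Section 4 treats the general problem, and Section 5 treats the depth of And-Or paths. Section 6 derives the optimum depths.

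## 2 Preliminaries

### 2.1 Generalized And-Or Paths

A *generalized And-Or path*, or simply *path*, is a function

$$t_0\circ_0(t_1\circ_1(\cdots\circ_{m-2}t_{m-1})),\qquad \circ_i\in\{\land,\lor\}.$$

Its *word* is the sequence of the $m-1$ gate types, written with the letters $A$ and $O$. For $i\le m-2$, the input $t_i$ is an *And-signal* or an *Or-signal* according to $\circ_i$. A *block* is a maximal run of at least two equal letters in the word. And-Or paths are the paths without blocks.

Given arrival times in $\mathbb N$, the *delay* of a circuit is the maximum, over all inputs, of the arrival time plus the length of a longest directed path from that input. Depth is the delay for arrival times zero.

Every non-empty set of inputs defines a *sub-path*, in which all chosen inputs but the last keep their types. We use three standard facts:

- A sub-path arises by fixing inputs to constants, so it needs no more depth than the path.
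- A path of depth $k$ has at most $2^k$ inputs.
- Exchanging And and Or does not change the optimum depth.

An *And-split* of a path partitions the set consisting of its And-signals and its last input into non-empty sets $S_1,S_2$, with the last input in $S_2$. Its $i$-th *part* is the sub-path on $S_i$ together with all Or-signals preceding the last element of $S_i$. The path is the conjunction of the two parts. *Or-splits* are defined dually.

**Theorem 2.1** (Brenner, Hermann and Silvanus [4, Theorems 3.4 and 4.1]). *For a path with at least two inputs and any arrival times, the optimum delay equals one plus the minimum, over all splits, of the larger optimum delay of the two parts.*

### 2.2 Split Trees

Fix the And-Or path on $m\ge2$ inputs that starts with an Or-signal, and let $d\ge D(m)$. Applying Theorem 2.1 recursively gives a binary tree of height at most $d$. We label its nodes by rectangles, as in the Karchmer–Wigderson game [10].

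The *rows* are the indices of the Or-signals together with $m-1$. The *columns* are the indices of the And-signals together with $m-1$. Each node $u$ receives a set $R_u$ of rows and a set $C_u$ of columns, and the root receives all of them.

At an And node with partition $S_1,S_2$, the *first child* $u_1$ receives $R_u\times S_1$ and the *second child* $u_2$ receives $R_u\times(C_u\setminus S_1)$. Or nodes divide the rows in the same way. Thus the second child keeps the largest column or row, respectively. By induction, the path at $u$ consists of the indices in $R_u\cup C_u$ that are at most $\min\{\max R_u,\max C_u\}$.

We pad the tree to a complete binary tree of height $d$ by adding And nodes whose first child has no columns, with $\max\emptyset:=-\infty$. The result is called a *split tree*.

A *pair* is a cell $(2i,2i+1)$ with $2i+1\le m-2$. A row $r\in R_u$ is *live* in $u$ if $r<\max C_u$, and a column $c\in C_u$ is live if $c<\max R_u$. A live row or column is *surplus* in $u$ if it belongs to no pair in $R_u\times C_u$. We write $n_u$, $o_u$ and $a_u$ for the numbers of pairs, surplus rows and surplus columns of $u$.

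**Lemma 2.2.** *Every leaf satisfies $n_u+a_u+o_u\le1$. For an And node $u$, the following statements hold, and their duals hold for Or nodes.*

1. *Let $v,v'$ be incomparable descendants reached from $u$ through And nodes only, with $\max C_v\le\max C_{v'}$. Then the row of every pair of $v$ is surplus in $v'$.*
2. *We have $n_u=n_{u_1}+n_{u_2}$, $a_u=a_{u_1}+a_{u_2}$ and $o_{u_2}=o_u+n_{u_1}$.*

*Proof.* Consider a leaf with a non-empty rectangle. Its path has a single input $\ell$. If $\ell=\max R_u$, then $R_u=\{\ell\}$ and no column is live. Otherwise $C_u=\{\ell\}$ and no row is live. The row of a pair is always live, so the bound follows.

For (1), let $(r,r+1)$ be a pair of $v$. Then $r<\max C_{v'}$ and $r+1\notin C_{v'}$, as required. In the dual statement we have $\max R_{v'}>r$. Since $r+1$ is not a row, this gives $\max R_{v'}>r+1$.

For (2), every column keeps its status in the child that receives it. The live rows of $u_2$ are those of $u$, and the rows that become surplus are those of the pairs of $u_1$. ∎

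Let $y_u:=o_{u_1}$ for an And node and $y_u:=a_{u_1}$ for an Or node. This counts copies of inputs beyond those forced by the pairs. For a node $u$ of height $k$, put

$$F_u:=2^k-a_u-o_u,\qquad Y_u:=\sum_v y_v,\qquad X_u:=\sum_v y_v\,(k_v/k)^{11}.$$

Here $v$ ranges over the inner nodes of the subtree of $u$, and $k_v$ is the height of $v$. At each such $v$, the sum of $n+a+o$ over the two children exceeds its value at $v$ by $n_{v_1}+y_v$. Hence

$$F_u\ge n_u+\sum_v n_{v_1}+Y_u. \tag{1}$$

In particular, $F_u\ge0$. An And node also satisfies $o_u\le o_{u_2}\le2^{k-1}$, and dually for Or nodes.

## 3 Structure Theorem

We begin with a counting bound. Counting the copies of inputs that splits force is an idea of Commentz-Walter [6]. Put $\mu_k:=k/2-\sqrt{2k\ln k}$.

**Lemma 3.1.** *For large $k$, every node $u$ of height $k$ satisfies $n_u\le(F_u-Y_u)/\mu_k+2^k/k^4$.*

*Proof.* Distinct pairs end in distinct leaves. The sum $\sum_v n_{v_1}$ counts the steps into first children made by all pairs. By Hoeffding's inequality [9], at most $2^k/k^4$ leaves are reached with fewer than $\mu_k$ such steps. Now apply (1). ∎

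We sharpen this bound with an entropy potential. For non-negative $\xi_1,\xi_2,\xi_3$ with sum $N$, let

$$\mathcal H(\xi_1,\xi_2,\xi_3):=\sum_j\xi_j\ln(N/\xi_j).$$

Gibbs' inequality states that

$$\mathcal H(\xi_1,\xi_2,\xi_3)\le N\ln(w_1+w_2+w_3)-\sum_j\xi_j\ln w_j \tag{2}$$

for all weights $w_j\ge0$ that are positive whenever $\xi_j>0$. Terms with $\xi_j=0$ are read as zero. Define

$$P_u:=\mathcal H(F_u,a_u,o_u)-\begin{cases}o_u\ln2&\text{for an And node,}\\ a_u\ln 2&\text{for an Or node.}\end{cases}$$

The count multiplying $\ln 2$ is at most $2^{k-1}$, so $0\le P_u\le2^k\ln3$.

**Lemma 3.2.** *There are constants $K,k_0$ such that, with $\lambda_k:=k/2-K\ln^2k-k_0/4$, every node $u$ of height $k\ge k_0-1$ satisfies*

$$n_u+\frac{X_u}{20k}\le\frac{F_u}{\lambda_k}+\frac{2P_u+2^k}{\lambda_k^2}. \tag{3}$$

*Proof.* We choose $K$ large, and then $k_0$ large in terms of $K$. In particular, $k/5\le\lambda_k\le k/2$ for $k\ge k_0-1$. The constants in the $O$-terms below do not depend on $K$ or $k_0$. We use induction on $k$, omit the index $u$, and write $N=2^k$ and $\lambda=\lambda_k$.

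Since $X\le Y$, Lemma 3.1 gives

$$n+\frac X{20k}\le \frac F{\mu_k}+\frac N{k^4}.$$

This proves (3) for $k\le k_0$, where $\lambda\le\mu_k$. It also proves (3) if $F\le Nk^{-3/4}$, because then $F/\mu_k\le 2F/k+o(N/k^2)$.

So assume $k>k_0$ and $F>Nk^{-3/4}$, which implies $n\le3F/k$. By duality, let $u$ be an And node. We divide $u$ into $q$ *pieces*.

- **Case 1:** $u_2$ is an Or node. The pieces are $u_1,u_2$.
- **Case 2:** $u_2$ is an And node. The pieces are $u_1,u_{21},u_{22}$.

Number the pieces by increasing largest column. Piece $i$ has height $k_i=k-\tau_i$, and we put $N_i=2^{k_i}$ and $\zeta_i=q-i-\tau_i/2$. The possibilities are:

| | $(\tau_i)$ | $(\zeta_i)$ |
|---|---|---|
| Case 1 | $(1,1)$ | $(\frac12,-\frac12)$ |
| Case 2, $u_1$ first | $(1,2,2)$ | $(\frac32,0,-1)$ |
| Case 2, $u_{21}$ first | $(2,1,2)$ | $(1,\frac12,-1)$ |

Let $n_i,a_i,X_i$ be the values of piece $i$. Put $x_i=\sum_{j<i}n_j$, $o_q=o$, and $o_i=0$ for $i<q$. By Lemma 2.2, piece $i$ has $o_i+x_i+y_i'$ surplus rows for some $y_i'\ge0$. Moreover,

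$$y_u=\sum_i y_i'\ \text{ in Case 1},\qquad y_u+y_{u_2}=\sum_i y_i'+n_1\ \text{ in Case 2}. \tag{4}$$

Put $F_i=N_i-a_i-o_i$, so that $\sum F_i=F$. Put $P_i=\mathcal H(F_i,a_i,o_i)$, except that in Case 1 we subtract $a_2\ln2$ from $P_2$.

*Applying the induction hypothesis.* The function $\xi\mapsto\xi\ln(N_i/\xi)$ is subadditive and has derivative at least $-1$ on $[0,N_i]$. Its value is at most $\xi\ln k+N/k$. Hence the potential of piece $i$ is at most

$$P_i+(x_i+y_i')(1+\ln k)+N/k.$$

With $\delta:=K\ln k/k$, we have $0\le\lambda-\lambda_{k_i}\le\tau_i/2-\delta$. Since $x_i=O(N/k)$, inequality (3) for piece $i$ implies

$$n_i+\frac{x_i}{\lambda}+\frac{y_i'}{2\lambda}+\frac{X_i}{20k_i}\le\frac{F_i}{\lambda}+\frac{(\tau_i/2-\delta)F_i+2P_i+N_i}{\lambda^2}+O\Big(\frac{N\ln k}{k^3}\Big).$$

Multiply this by $1-(q-i)/\lambda$ and sum over $i$. Because $\sum x_i=\sum(q-i)n_i$, the first two terms on the left add up to $n-O(N/k^3)$.

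Each multiplier is at least $1-10/k\ge(k_i/k)^{12}$. By (4), the other two terms therefore add up to at least $X/(20k)$ in Case 1, and to at least $(X-n)/(20k)$ in Case 2. Note that $n/(20k)\le0.04F/\lambda^2$. We obtain

$$n+\frac{X}{20k}\le\frac F\lambda+\frac{N+\Delta}{\lambda^2},$$

where

$$\Delta=\sum_i(2P_i-\zeta_iF_i)-\delta F+O\Big(\frac{N\ln k}{k}\Big)+\begin{cases}0&\text{in Case 1,}\\0.04F&\text{in Case 2.}\end{cases}$$

It remains to show $\Delta\le2P$.

*Comparing the potentials.* Put $\phi=F/N$, $\alpha=a/N$ and $\omega=2o/N$. Then

$$\phi+\alpha+\omega/2=1,\qquad P=-F\ln\phi-a\ln\alpha-o\ln\omega.$$

Apply (2) to $(F_i,a_i,o_i)$ with weights $(\phi e^{-\zeta_i/2},\alpha,0)$ for $i<q$, and with $(\phi e^{-\zeta_q/2},\alpha,\omega)$ for $i=q$. For the second piece of Case 1, use $\alpha/2$ in place of $\alpha$; this accounts for the term $a_2\ln2$. If $V_i$ is the sum of the weights for piece $i$, then

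$$\sum_i(2P_i-\zeta_iF_i)\le2P+2\sum_iN_i\ln V_i.$$

In Case 1, we use $e^{1/4}+\frac12e^{-1/4}<2$ and compare with $(\phi+\alpha+\omega/2)^2=1$:

$$V_1V_2=(e^{-1/4}\phi+\alpha)(e^{1/4}\phi+\alpha/2+\omega)\le1-\frac{\alpha^2}2-\frac{\omega^2}4.$$

Thus

$$2\sum_iN_i\ln V_i\le-\frac{a^2/2+o^2}{N}\le-\frac{(a+o)^2}{3N}.$$

If $a+o\ge N/2$, this is at most $-N/12$ and absorbs the error term in $\Delta$. Otherwise $F\ge N/2$, and $-\delta F$ absorbs it because $K$ is large.

In Case 2, the number $\sum_i2^{-\tau_i}e^{-\zeta_i/2}$ is one of

$$\tfrac12e^{-3/4}+\tfrac14+\tfrac14e^{1/2}<0.899,\qquad \tfrac14e^{-1/2}+\tfrac12e^{-1/4}+\tfrac14e^{1/2}<0.954.$$

Concavity of the logarithm gives

$$2\sum_iN_i\ln V_i\le2N\ln\big(0.954\,\phi+\alpha+\omega/4\big)\le-0.09F.$$

Hence $\Delta\le2P-0.05F+O(N\ln k/k)\le2P$, since $F>Nk^{-3/4}$. ∎

Next, we show that a typical block forces $\Omega(d)$ further copies of inputs.

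**Lemma 3.3.** *Let $d$ be large. If the path at some node of a split tree of height $d$ has $b\ge2^d/d^3$ blocks, then $X_{\mathrm{root}}=\Omega(bd)$.*

*Proof.* Let $u$ be this node and $k$ its height. Then $k\ge\log b\ge d-3\log d$.

Suppose first that at least $b/2$ blocks consist of Or-signals. For each of them, let $r$ be its first row and let $c$ be the smallest column of $u$ larger than $r$. Since $r+1\notin C_u$, the row $r$ is surplus in every node below $u$ that contains the cell $(r,c)$, and in $u$ itself. The chosen cells satisfy $r_1<c_1<r_2<c_2<\cdots$.

If instead most blocks consist of And-signals, take the last column of each such block and the next row of $u$. The argument below then applies with rows and columns, and And and Or, exchanged.

Put $\tau=2\lfloor d/4\rfloor$, and call the nodes $\tau$ levels below $u$ *bottom nodes*. They have height at least $d/3$, and each contains at most $2^{k-\tau}$ chosen cells. For every node $v$ at distance $0,2,\dots,\tau-2$ below $u$, we mark one grandchild:

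1. If $v$ is an And node, mark a child of $v_1$.
2. If $v$ is an Or node and $v_2$ is an And node, mark $v_{21}$.
3. If both are Or nodes, let $v'$ be the one of $v_1,v_{21}$ whose largest row is smaller, and let $v''$ be the other. Mark a grandchild of $v$ that equals $v'$ or is a child of $v'$.

Call a chosen cell *good* if it passes at least $\tau/16$ marked nodes and its column is live in its bottom node.

A random descent from $u$ meets a mark with probability $1/4$ in each of its $\tau/2$ double steps, independently. By Hoeffding's inequality, at most $2^ke^{-\tau/64}$ cells pass too few marks. Within a bottom node, all chosen cells except the last have a live column. So at most $2^ke^{-\tau/64}+2^\tau=o(b)$ cells are not good.

Let a good cell $(r,c)$ pass the marked grandchild of $v$. Under rule 1, $y_v$ counts the row $r$. Under rule 2, $y_{v_2}$ counts it.

Under rule 3, the column $c$ is live in $v'$ and hence in $v''$. It is therefore counted by $y_v$ or $y_{v_2}$, unless a pair with column $c$ lies in $v''$. In that event, the cell separates from this pair, which can happen only once.

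Thus each of at least $b/4$ good cells contributes at least $\tau/16-1$ to the values $y_v$ at heights at least $d/3$. Different cells use different rows and columns, so these contributions are distinct. Each has weight at least $3^{-11}$ in $X_{\mathrm{root}}$. ∎

**Theorem 3.4** (Structure theorem). *There is a constant $K_1$ such that the following holds for all large $d$ and all $m$ with $D(m)\le d$.*

1. *We have $m\le2^{d+2}/(d-K_1\log^2d)$.*
2. *If $m\ge2^{d+2}/d$, then every path occurring in a split tree of height $d$ has at most $K_1m\log^2d/d$ blocks.*

*Proof.* The root has at least $m/2-1$ pairs. Lemma 3.2 gives

$$\frac m2-1+\frac{X_{\mathrm{root}}}{20d}\le\frac{2^d}{\lambda_d}+\frac{4\cdot2^d}{\lambda_d^2}=\frac{2^{d+1}}d\Big(1+O\Big(\frac{\log^2d}d\Big)\Big).$$

This proves the first statement. If $m\ge2^{d+2}/d$, it also gives $X_{\mathrm{root}}=O(m\log^2d)$. By Lemma 3.3, the number of blocks at any node is then less than $2^d/d^3$ or is $O(m\log^2d/d)$. ∎

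Call a split *non-overlapping* if all of $S_1$ precedes all of $S_2$. Conjecture 3.7 of [4] asserts that the splits in Theorem 2.1 can be taken non-overlapping for depth optimization. For generalized paths, this is false.

**Proposition 3.5.** *The path with word $A^8O^5A^8O^2$ has optimum depth $5$, but no non-overlapping split has two parts of depth at most $4$.*

*Proof.* The path has 24 inputs, so its depth is at least 5. The And-split in which $S_1$ is the second group of eight And-signals has parts $O^5A^7$ and $A^8O^7$. Both have depth 4.

In every Or-split, the second part has at least 17 inputs. In a non-overlapping And-split, the first part contains $A^8O^5A^2$ as a sub-path if $|S_1|\ge11$. Otherwise the second part contains $O^5A^6O^2$. We show that neither path has depth at most 4.

The path $A^8O^5A^2$ has 16 inputs. At depth 4, every split must therefore divide the inputs into two disjoint halves. This forces first the part $O^5A^2$ and then the part $OA^2$, which has no such split.

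For $O^5A^6O^2$, both parts may have at most 8 inputs. An And-split has a part containing the five leading Or-signals and at least four other inputs. An Or-split that keeps the last three inputs together has a part with at least 9 inputs. Every other Or-split duplicates the six And-signals, giving 20 inputs in total. ∎

## 4 General Algorithm

For arbitrary words and arrival times, we evaluate all splits at once. We use the fast subset convolution of Björklund, Husfeldt, Kaski and Koivisto [1]. Given integer functions $\varphi,\psi$ on the subsets of an $s$-element set, it computes

$$(\varphi*\psi)(S)=\sum_{S'\subseteq S}\varphi(S')\psi(S\setminus S')$$

for all $S$ with $O(s^22^s)$ arithmetic operations.

**Theorem 4.1.** *A delay-optimum circuit for a generalized And-Or path on $m$ inputs can be computed with $O(m^32^m)$ arithmetic operations.*

*Proof.* Shift the arrival times so that their maximum is $m$, and raise negative ones to zero. Both parts of a split are shorter than the path, so the circuits from Theorem 2.1 have depth less than $m$. Raising the times therefore does not affect their delay, and the optimum delay is less than $2m$.

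For $0\le T<2m$, let $f_T(I)=1$ if the sub-path on $I$ has delay at most $T$, and $f_T(I)=0$ otherwise. The values for $T=0$ and for singletons are immediate.

To compute $f_T$ from $f_{T-1}$, fix a last index $\ell$ and a set $B$ of Or-signals before $\ell$. For sets $S$ of And-signals before $\ell$, put

$$\varphi(S)=f_{T-1}\big(S\cup\{i\in B:i<\max S\}\big),\qquad\psi(S)=f_{T-1}(S\cup B\cup\{\ell\}),$$

with $\varphi(\emptyset)=0$. Then $(\varphi*\psi)(S)>0$ exactly when the sub-path on $S\cup B\cup\{\ell\}$ has an And-split whose parts both have delay at most $T-1$.

Over all $B$, these convolutions cost $O(m^22^\ell)$ operations. Or-splits are handled dually. Summing over $\ell$ and $T$ gives the bound. The circuit has $O(m^2)$ nodes, since its leaves carry disjoint rectangles in the sense of Section 2.2. Each of its splits can be recovered from the tables in $O(2^m)$ steps. ∎

## 5 Improved Algorithms for Depth Optimization of And-Or Paths

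We first construct circuits that nearly meet the bound of Theorem 3.4. Following Grinchuk [7] (see also [2]), we consider alternating paths with a uniform prefix.

Let $\Pi(p,m)$ be the path on $p+m$ inputs whose word is $A^p$ followed by the first $m-1$ letters of $OAOA\cdots$. Define $g(d,p)$ for $d\ge1$ and $0\le p<2^d$ by $g(1,1)=1$ and $g(d,0)=g(d,1)+1$. For $d\ge2$ and $H=2^{d-1}$, put

$$g(d,p)=\begin{cases}g(d-1,p-H)&\text{if }p\ge H,\\ 2j+1+g(d-1,j+1)&\text{if }1\le p<H,\end{cases}$$

where $j=\lfloor g(d-1,p)/2\rfloor$ in the second line.

**Lemma 5.1.** *The function $g$ is well defined, and $\Pi(p,g(d,p))$ has depth at most $d$.*

*Proof.* We use induction on $d$. The path $\Pi(0,m+1)$ is dual to $\Pi(1,m)$, and the case $d=1$ is clear.

If $p\ge H$, split off the conjunction of the first $H$ inputs.

If $1\le p<H$, the induction hypothesis gives $p+g(d-1,p)\le H$, so $j+1\le H/2$. Use the And-split in which $S_1$ consists of the first $p+j$ And-signals. Its first part is $\Pi(p,2j)$, or a conjunction of $p$ inputs if $j=0$. Its second part is dual to $\Pi(j+1,g(d-1,j+1))$. Both have depth at most $d-1$. ∎

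**Lemma 5.2.** *There is a constant $K_2>0$ such that $g(d,0)\ge2^{d+2}/(d-K_2\log^2d)$ for all large $d$.*

*Proof.* Let $\rho_1$ be a large constant, and define

$$\rho_d=\rho_{d-1}+\frac14-\frac{\ln\rho_{d-1}}{64\rho_{d-1}}.$$

Then $\rho_d=d/4-\Theta(\log^2d)$.

Write $N=2H=2^d$, $F=N-p$, and $E_N(x)=\mathcal H(x,N-x,0)$. On $[0,H]$, the function $E_N-E_H$ is convex, with values $0$ and $2H\ln2$ at the endpoints. Hence

$$E_N(x)-E_H(x)\le1.4x. \tag{5}$$

We prove by induction on $d$ that

$$g(d,p)\ge\frac{F+1}{\rho_d}+\frac{E_N(p)}{8\rho_d^2}. \tag{6}$$

If $N\le\rho_d/2$, the right side is at most 1 and there is nothing to prove. This covers $d=1$. The case $p=0$ follows from the case $p=1$.

Otherwise, put $\rho=\rho_{d-1}$ and $\delta=\ln\rho/(64\rho)$. It suffices to show

$$g(d,p)\ge\frac{F+1}\rho+\frac{E_N(p)/8-(F+1)(1/4-\delta-1/\rho)}{\rho^2}. \tag{7}$$

For $p\ge H$, this follows from the induction hypothesis and (5) with $x=F$, since $1.4/8<1/4-\delta-1/\rho$.

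For $1\le p<H$, put $F_1=H-p$ and $m_1=g(d-1,p)$. We have $F_1/(2\rho)\le m_1/2\le j+1\le H/2$, and so $E_H(j+1)\ge F_1\ln\rho/(2\rho)$. The induction hypothesis for $g(d-1,j+1)$ gives

$$g(d,p)\ge m_1\Big(1-\frac1{2\rho}\Big)+\frac H\rho+\frac{F_1\ln\rho}{16\rho^3}.$$

Now insert the induction hypothesis for $m_1$. Using (5) with $x=p$ and the identity $2(F_1+1)=(F+1)-(p-1)$, we obtain

$$g(d,p)\ge\frac{F+1}\rho+\frac1{\rho^2}\Big(\frac{E_N(p)}8-\frac{F+1}4+0.075p+\frac{F_1\ln\rho}{16\rho}-\frac14-\frac H{16\rho}\Big).$$

Since $p+F_1=H$, we have $0.075p+F_1\ln\rho/(16\rho)\ge2\delta N$. Since $N>\rho/2$, we have

$$\frac14+\frac H{16\rho}+\frac N\rho\le\frac{2N}\rho\le\delta N.$$

Together with $F+1\le N$, these two estimates prove (7). Setting $p=0$ in (6) proves the lemma. ∎

The *greedy algorithm* tabulates $g$, chooses the least depth $d$ with $g(d,0)\ge m$, and follows the proof of Lemma 5.1, omitting inputs that are not needed. It takes time $O(d2^d)=O(m\log^2m)$.

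**Theorem 5.3.** *A depth-optimum circuit for the And-Or path on $m$ inputs can be computed in time*

$$2^{O(m(\log\log m)^3/\log m)}.$$

*The same bound holds for an $n$-bit adder circuit, with $m=2n-1$.*

*Proof.* We may assume that $m$ is large. Let $d+1$ be the depth chosen by the greedy algorithm. Then $d=\Theta(\log m)$. By Lemma 5.2 and Theorem 3.4,

$$m>g(d,0)\ge2^{d+2}/d>M_{d-1}.$$

Thus $D(m)\in\{d,d+1\}$, and we only have to decide whether depth $d$ is possible.

Put $b=\lceil K_1m\log^2d/d\rceil$, and let $\mathcal W$ be the set of words of length less than $m$ with at most $b$ blocks. Such a word is determined by its length, its first letter, and the endpoints of its blocks. Therefore

$$|\mathcal W|\le2m\sum_{i\le2b}\binom mi=2^{O(m\log^3d/d)}.$$

Let $\mathcal W_0$ contain only the empty word. Let $\mathcal W_k$ consist of $\mathcal W_{k-1}$ and all words in $\mathcal W$ that have a split with both parts in $\mathcal W_{k-1}$. Every word in $\mathcal W_k$ has depth at most $k$.

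Conversely, suppose $D(m)\le d$. By Theorem 3.4, all words in a split tree of height $d$ lie in $\mathcal W$. By induction, those at height $k$ lie in $\mathcal W_k$. So $D(m)\le d$ holds exactly when the alternating word of length $m-1$ lies in $\mathcal W_d$.

To compute $\mathcal W_k$, consider all ordered pairs $\Gamma_1,\Gamma_2\in\mathcal W_{k-1}$, and write

$$\Gamma_1A=A^{\alpha_0}OA^{\alpha_1}\cdots OA^{\alpha_s},\qquad\Gamma_2=A^{\beta_0}OA^{\beta_1}\cdots OA^{\beta_{s'}}.$$

They are the first and second parts of an And-split exactly when $s\le s'$. In that case the word being split is

$$A^{\alpha_0+\beta_0}O\cdots OA^{\alpha_{s'}+\beta_{s'}},$$

where $\alpha_i=0$ for $i>s$. Or-splits are dual. The total time is thus $|\mathcal W|^2m^{O(1)}$, and the stored splits yield the circuit.

For an adder, the lower carry bits are sub-paths of the highest one. We obtain their circuits by fixing inputs. ∎

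## 6 Optimum Depths of Adder Circuits

Put $\xi(m)=\log m+\log\log m-2$ and $\varepsilon(m)=(\log\log m)^2/\log m$.

**Theorem 6.1.** *We have $2^{d+2}/M_d=d-\Theta(\log^2d)$. Consequently, there are constants $\kappa_1\ge\kappa_2>0$ such that, for all large $m$,*

$$\lceil\xi(m)-\kappa_1\varepsilon(m)\rceil\le D(m)\le\lceil\xi(m)-\kappa_2\varepsilon(m)\rceil.$$

*Proof.* The first statement combines Theorem 3.4 with Lemmas 5.1 and 5.2. For $d=\log m+O(\log\log m)$, it gives

$$\log M_d=d+2-\log\log m+\Theta(\varepsilon(m)).$$

The second statement follows because $D(m)\le d$ is equivalent to $m\le M_d$. ∎

**Corollary 6.2.** *For all large $m$, the greedy algorithm returns a circuit of depth at most $D(m)+1$. It returns a depth-optimum circuit for all but $O(x\,\varepsilon(x))$ of the integers $m\le x$.*

*Proof.* The first claim was shown in the proof of Theorem 5.3. The algorithm can fail to be optimum only if $g(d,0)<m\le M_d$ for some $d$. By Theorem 3.4 and Lemma 5.2, this interval contains $O(2^d\log^2d/d^2)$ integers. Summing over all $d$ with $g(d,0)<x$ gives the bound. ∎

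**Corollary 6.3.** *There is a constant $K_3$ such that, for all large $k$, the optimum depth of a $2^k$-bit adder circuit is*

$$k+\lceil\log k\rceil-1,$$

*unless $2^i<k\le2^i+K_3i^2$ for some integer $i$. In that case, the optimum depth is this value or one less.*

*Proof.* For $m=2^{k+1}-1$, we have $\xi(m)=k-1+\log k+O(1/k)$ and $\varepsilon(m)=\Theta(\log^2k/k)$. By Theorem 6.1,

$$D(m)=k-1+\big\lceil\log k-\Theta(\log^2k/k)\big\rceil.$$

The subtracted term changes the ceiling only if $k$ exceeds a power of two by $O(\log^2k)$, and then it changes it by one. ∎

## Conclusions

Depth-optimum circuits for And-Or paths and adders can be constructed in subexponential time for every input length, and a single carry bit can be optimized in nearly linear time for almost every length. The additive constant in the optimum depth is $-2$.

We have not obtained a polynomial-time exact algorithm for all $m$. One would follow if non-overlapping splits, applied recursively, always sufficed for alternating paths. Proposition 3.5 shows that a proof of this would have to use the alternation. Theorem 3.4 gives an approximate form of it: near the threshold $M_d$, every sub-path in a split tree has only $o(m)$ blocks.

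## References

[1] A. Björklund, T. Husfeldt, P. Kaski, M. Koivisto. Fourier meets Möbius: fast subset convolution. *Proc. STOC 2007*, 67–74.

[2] U. Brenner, A. Hermann. Faster carry bit computation for adder circuits with prescribed arrival times. arXiv:1710.08267.

[3] U. Brenner, A. Hermann. Delay optimization of combinational logic by And-Or path restructuring. arXiv:2009.08844.

[4] U. Brenner, A. Hermann, J. Silvanus. Constructing depth-optimum circuits for adders and And-Or paths. arXiv:2012.05550.

[5] U. Brenner, A. Silvanus. Faster linear-size And-Or path and adder circuits. arXiv:2405.12765.

[6] B. Commentz-Walter. Size-depth tradeoff in monotone Boolean formulae. *Acta Informatica* 12 (1979), 227–243.

[7] M. I. Grinchuk. Sharpening an upper bound on the adder and comparator depths. *Journal of Applied and Industrial Mathematics* 3 (2009), 61–67.

[8] M. I. Grinchuk. Low depth circuit design. US patent, 2013.

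[9] W. Hoeffding. Probability inequalities for sums of bounded random variables. *Journal of the American Statistical Association* 58 (1963), 13–30.

[10] M. Karchmer, A. Wigderson. Monotone circuits for connectivity require super-logarithmic depth. *SIAM Journal on Discrete Mathematics* 3 (1990), 255–265.
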